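\documentclass[oneside]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\acc}[2]{{}^{#1}{#2}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
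\newcommand{\nr}{\operatorname{nr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\cyc}[1]{\mathrm{C}_{#1}}
\newcommand{\dih}[1]{\mathrm{D}_{#1}}
\newcommand{\alt}[1]{\mathrm{A}_{#1}}
\newcommand{\sym}[1]{\mathrm{S}_{#1}}

\begin{document}

\title[Tangent lines and genus $2$ Sato--Tate groups]{Descent along a tangent line and the $52$ Sato--Tate groups of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fit\'e and Guitart answered a question of Serre by showing that all $52$ Sato--Tate groups of abelian surfaces occur over an explicit number field $k_0$ of degree $64$. We give a short proof of their theorem which uses no machine computation and no tables of curves. The $42$ groups attached to squares of elliptic curves come from a single construction: Hilbert's irreducibility theorem provides a Galois action that preserves a tangent line, and this line removes the obstruction to descent. The proof applies equally to the field $\Q(\sqrt{-1},\sqrt{-6},\sqrt{-163})$, of degree $8$.
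\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Sato--Tate group of an elliptic curve over a number field $k$ records whether the curve has complex multiplication (CM) and, if so, whether the CM field lies in $k$. The three resulting groups all occur over $\Q(\sqrt{-1})$. For abelian surfaces, Fit\'e, Kedlaya, Rotger, and Sutherland \cite{FKRS12} found $52$ groups, only $34$ of which occur over~$\Q$. Write $N_{\mathrm{ST},2}(k)$ for the number of those that occur over $k$.

\begin{question}[Serre]\label{question: Serre}
Is $N_{\mathrm{ST},2}(k)=52$ for some number field $k$?
\end{question}

One cannot just take a field over which $52$ known examples are defined, because a Sato--Tate group may lose components when the base field grows. Fit\'e and Guitart \cite[Thm.~1.6]{FG18} nevertheless gave a positive answer. Their proof, the only one that we know of, combines six families of examples. It includes a computer check on the endomorphism fields of $34$ tabulated curves, five members of families of Cardona and Quer, and two curves found in a large search. The hardest group, called $O$, is obtained from a restriction of scalars of dimension $24$. This requires machine computations of an isogeny and of the center of a twisted group algebra, as well as the solvability of two embedding problems for a particular $\sym 4$-extension.

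\textbf{Main results.} We give a new proof of the following statement. The assertion on $k_0$ is the theorem of Fit\'e and Guitart. The one on $k_1$ appears to be new, and needs no further argument.

\begin{theorem}\label{theorem: main}
Let $k$ be one of the fields
\begin{align*}
k_0&=\Q(\sqrt{-40},\sqrt{-51},\sqrt{-163},\sqrt{-67},\sqrt{19\cdot 43},\sqrt{-57}),\\
k_1&=\Q(\sqrt{-1},\sqrt{-6},\sqrt{-163}).
\end{align*}
Then $N_{\mathrm{ST},2}(k)=52$.
\end{theorem}

Ten of the groups have standard examples. For the other $42$, we descend the square of an elliptic curve $E/\Qbar$ to $k$, up to isogeny, with a prescribed Galois action on its endomorphisms. A comparison of determinants and degrees gives a descent datum up to sign. The signs are the real difficulty, and we never compute them. We show in \S\ref{section: tangent} that they can be corrected whenever the Galois action preserves a line in the tangent space of $E^2$. In \S\ref{section: Hilbert} we choose the line first, and let its conjugates define the action. In \S\ref{section: squares} this is applied to all $42$ groups at once, and in \S\ref{section: ST} it remains to count. The method does not provide equations of genus $2$ curves.

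Several ingredients come from earlier work. Descent up to isogeny is due to Ribet \cite{Rib92}. So is the use of tangent spaces to control the sign of the obstruction \cite[\S4]{Rib94}, which is adapted to CM curves in \cite[\S2.2]{FG18}. Descending an object by means of a rational point on a quotient curve is the method of D\`ebes and Emsalem \cite{DE99}, applied to quotients of $\PP^1$ by Huggins \cite{Hug07}. Our condition on determinants is a counterpart of the necessary conditions in \cite[\S3.2]{FG18} and \cite[\S2]{FG20}. We take the CM fields $\Q(\sqrt{-2})$ and $\Q(\sqrt{-3})$ from \cite{FKRS12} and \cite{FS14}, and the CM fields $\Q(\sqrt{-40})$, $\Q(\sqrt{-51})$, $\Q(\sqrt{-163})$ and the product constructions from \cite{FG18}. The contribution of this note is to combine the tangent line with Hilbert's irreducibility theorem, so that one argument replaces the separate constructions. No result of \cite{FG18} is used.

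\textbf{Notations and terminology.} Number fields are subfields of $\Qbar\subset\C$, and $G_k=\Gal(\Qbar/k)$. Homomorphisms of abelian varieties are tensored with $\Q$; thus $\End(A)$ is a $\Q$-algebra and isogenies are invertible. A variety over $\Qbar$ comes with a model over some number field, which gives a meaning to locally constant families of isogenies indexed by $G_k$. We write $\cyc n$ and $\dih n$ for the cyclic and dihedral groups of orders $n$ and $2n$. The quaternion algebra $(a,b)_\Q$ has generators $\qi,\qj$ with $\qi^2=a$, $\qj^2=b$, $\qi\qj=-\qj\qi$, reduced norm $\nr$, and reduced trace $\tr$.

Let $A/k$ be an abelian surface, and let $\Gamma$ be the image of $G_k$ in the automorphism group of $\End(A_\Qbar)$. The \emph{Galois type} of $A$ is the isomorphism class $[\Gamma,\End(A_\Qbar)\otimes\R]$ of this finite group acting on this $\R$-algebra \cite[Def.~1.3]{FKRS12}.

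\section{Descent of squares of elliptic $k$-curves}

In this section $k$ is any number field. We first collect the elliptic curves that we need, then prove a criterion for their squares to descend, and finally construct Galois actions to which the criterion applies.

\subsection{Preliminary results on $k$-curves}

Let $E/\Qbar$ be an elliptic curve. We identify $\End(E)$ with a subfield $M$ of $\Qbar$ through its action on the tangent space at the origin. With this identification, every isogeny $\mu\colon\acc\sigma E\ra E$ satisfies
\begin{equation}\label{eq: semilinear}
\mu\circ\acc\sigma a\circ\mu^{-1}=\sigma(a)\qquad\text{for } a\in M.
\end{equation}

\begin{definition}
A \emph{rational system} on $E$ is a locally constant family of isogenies $\{\mu_\sigma\colon\acc\sigma E\ra E\}_{\sigma\in G_k}$ such that $c(\sigma,\tau)=\mu_\sigma\circ\acc\sigma\mu_\tau\circ\mu_{\sigma\tau}^{-1}$ lies in $\Q^*$ for all $\sigma,\tau$.
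\end{definition}

For such a system, taking degrees gives
\begin{equation}\label{eq: degrees}
c(\sigma,\tau)^2=\deg\mu_\sigma\cdot\deg\mu_\tau/\deg\mu_{\sigma\tau}.
\end{equation}
A curve defined over $k$ carries the trivial system $\mu_\sigma=1$. Our other examples are the classical $k$-curves of degree $2$ and $3$.

\begin{definition}
Let $\ell\in\{2,3\}$. A quadratic imaginary subfield $M$ of $k$ is \emph{$\ell$-admissible} if it has class number $2$, if $(\ell)=\mathfrak l^2$ for a non-principal ideal $\mathfrak l$ of $M$, and if its Hilbert class field $H$ satisfies $kH=k(\sqrt{-\ell})$.
\end{definition}

\begin{lemma}\label{lemma: curves}
Let $\ell\in\{2,3\}$, and suppose that $k'=k(\sqrt{-\ell})$ is different from $k$. Let $M$ be $\Q$ or an $\ell$-admissible field. Then there is an elliptic curve $E/\Qbar$ with $\End(E)=M$ and a rational system such that $\deg\mu_\sigma=1$ for $\sigma\in G_{k'}$ and $\deg\mu_\sigma=\ell$ for $\sigma\notin G_{k'}$.
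\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of integers of $M$. It suffices to find $E/k'$ with geometric endomorphism ring $\mathcal O$ and a $\Qbar$-isogeny $\mu\colon E'\ra E$ with kernel of order $\ell$, where $E'$ is the conjugate of $E$ over $k$. Indeed, put $\mu_\sigma=1$ on $G_{k'}$ and $\mu_\sigma=\mu$ elsewhere. Then $c(\sigma,\tau)$ is a unit of $\mathcal O[1/\ell]$. These units are the numbers $\pm\ell^n$; in the quadratic case this is because the only principal powers of $\mathfrak l$ are the even ones.

If $M\neq\Q$, take $E/H$ with CM by $\mathcal O$. Up to $\Qbar$-isomorphism there are two curves with CM by $\mathcal O$, and both $\Gal(H/M)$ and the class group permute them simply transitively \cite[Ch.~II, \S\S1--4]{Sil94}. Since $\Gal(k'/k)\simeq\Gal(H/M)$, they are $E$ and $E'$, and $E\simeq E'/E'[\mathfrak l]$.

If $M=\Q$, we use the classical parametrization of $X_0(\ell)$ (see \cite{Mai09}). Put
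$$
j_2(t)=\frac{(t+16)^3}{t},\quad r_2=64,\qquad j_3(t)=\frac{(t+27)(t+3)^3}{t},\quad r_3=27.
$$
For $t\neq0$, the curves with invariants $j_\ell(t)$ and $j_\ell(r_\ell^2/t)$ are $\ell$-isogenous. Let $\pi\in\Q(\sqrt{-\ell})$ be $1+3\sqrt{-2}$ or $4+\sqrt{-3}$, a prime element above the split prime $19$. Take $t=r_\ell\pi/\overline\pi$, so that $\overline t=r_\ell^2/t$, and let $E/k'$ have invariant $j_\ell(t)$. This invariant is not integral at $\pi$, so $E$ has no CM.
\end{proof}

The next result is \cite[Thm.~8.2]{Rib92}. We recall the argument, since we need to keep track of the descent datum.

\begin{proposition}[Weil--Ribet]\label{proposition: Weil}
Let $B/\Qbar$ be an abelian variety, and let $\{\phi_\sigma\colon\acc\sigma B\ra B\}_{\sigma\in G_k}$ be a locally constant family of isogenies with $\phi_\sigma\circ\acc\sigma\phi_\tau=\phi_{\sigma\tau}$. Then $B$ is isogenous to $A_\Qbar$ for some $A/k$, in such a way that $\sigma$ acts on $\End(A_\Qbar)\simeq\End(B)$ by $\alpha\mapsto\phi_\sigma\circ\acc\sigma\alpha\circ\phi_\sigma^{-1}$.
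\end{proposition}

\begin{proof}
Choose a finite Galois extension $L/k$ such that $B$ and the $\phi_\sigma$ are defined over $L$ and $\phi_\sigma$ depends only on $\sigma|_L$. The map
$$
\psi=(\phi_\tau^{-1})_\tau\colon B\longrightarrow\prod_{\tau\in\Gal(L/k)}\acc\tau B=(\Res_{L/k}B)_\Qbar
$$
satisfies $\acc\sigma\psi=\psi\circ\phi_\sigma$. Its image is therefore an abelian subvariety $A$ defined over $k$, and $\psi\colon B\ra A_\Qbar$ is the required isogeny.
\end{proof}

\subsection{Descent along a tangent line}\label{section: tangent}

Let $E/\Qbar$ be an elliptic curve with a rational system $\{\mu_\sigma\}$, and assume that $M=\End(E)$ is not $\Q(\sqrt{-1})$. Let $\cD$ be a quaternion algebra over $\Q$ split by both $M$ and $k$, and fix identifications
$$
\cD\otimes M=\M_2(M)=\End(E^2),\qquad \cD\otimes k=\M_2(k).
$$
Through the second one, $\cD^*/\Q^*$ acts faithfully on $\PP^1_k$. Let $\sigma\mapsto q_\sigma\Q^*$ be a continuous homomorphism $G_k\ra\cD^*/\Q^*$. It defines an action $\theta$ of $G_k$ on $\cD\otimes M$ by
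$$
\theta_\sigma(\alpha\otimes a)=q_\sigma\alpha q_\sigma^{-1}\otimes\sigma(a).
$$
For a vector or matrix $\alpha$, we write $\sigma(\alpha)$ for the result of applying $\sigma$ to its entries.

\begin{proposition}\label{proposition: descent}
Assume that:
\begin{enumerate}[i)]
\item for each $\sigma\in G_k$ there is $g_\sigma\in\GL_2(M)$ with $\det g_\sigma\cdot\deg\mu_\sigma=\pm1$ such that $\theta_\sigma(\alpha)=g_\sigma\sigma(\alpha)g_\sigma^{-1}$ for all $\alpha\in\M_2(M)$;
\item there is $x\in\PP^1(\Qbar)$ such that $q_\sigma\sigma(x)=x$ for all $\sigma\in G_k$.
\end{enumerate}
Then there is an abelian surface $A/k$ with $\End(A_\Qbar)\simeq\cD\otimes M$, on which $G_k$ acts through $\theta$.
\end{proposition}

\begin{proof}
We may take $g_\sigma$ locally constant. Put $B=E^2$ and $\phi_\sigma=g_\sigma\circ(\mu_\sigma\times\mu_\sigma)$. By \eqref{eq: semilinear},
\begin{equation}\label{eq: action}
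\phi_\sigma\circ\acc\sigma\alpha\circ\phi_\sigma^{-1}=\theta_\sigma(\alpha)\qquad\text{for }\alpha\in\End(B).
\end{equation}
Since $\theta$ is an action, the element
$$
e(\sigma,\tau):=\phi_\sigma\circ\acc\sigma\phi_\tau\circ\phi_{\sigma\tau}^{-1}=c(\sigma,\tau)\,g_\sigma\,\sigma(g_\tau)\,g_{\sigma\tau}^{-1}
$$
is central in $\M_2(M)$. Its square is its determinant, which is $\pm1$ by $i)$ and \eqref{eq: degrees}. As $\sqrt{-1}\notin M$, we get $e(\sigma,\tau)=\pm1$. We will change the signs of the $\phi_\sigma$ so that $e=1$. This does not affect \eqref{eq: action}, and Proposition~\ref{proposition: Weil} then gives $A$.

Let $V$ be the tangent space of $B$ at the origin. It is a $2$-dimensional module over $\cD\otimes\Qbar$, so we may identify it with $\Qbar^2$, with $\cD$ acting through $\M_2(k)$. Consider the two $\sigma$-semilinear bijections of $V$ given by
$$
\Phi_\sigma(v)=d\phi_\sigma(\acc\sigma v),\qquad \Psi_\sigma(v)=q_\sigma\sigma(v),
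$$
where $\acc\sigma v$ is the conjugate tangent vector on $\acc\sigma B$. Each of them conjugates $\alpha\in\cD$ into $q_\sigma\alpha q_\sigma^{-1}$. Hence the linear map $\Phi_\sigma\Psi_\sigma^{-1}$ commutes with $\cD$, and is a scalar. By $ii)$, it follows that every $\Phi_\sigma$ preserves the line $x\subset V$.

Let $v$ span this line, and write $\Phi_\sigma(v)=\lambda_\sigma v$. The relation
\begin{equation}\label{eq: Phi}
\Phi_\sigma\Phi_\tau=e(\sigma,\tau)\Phi_{\sigma\tau}
\end{equation}
shows that $\sigma\mapsto\lambda_\sigma^2$ is a continuous $1$-cocycle with values in $\Qbar^*$. By Hilbert's Theorem 90, $\lambda_\sigma^2=b/\sigma(b)$ for some $b\in\Qbar^*$. After replacing $v$ by $\sqrt b\,v$, we have $\lambda_\sigma=\pm1$. After replacing $\phi_\sigma$ by $\lambda_\sigma\phi_\sigma$, every $\Phi_\sigma$ fixes $v$. Evaluating \eqref{eq: Phi} at $v$ now gives $e=1$.
\end{proof}

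\subsection{Galois actions with a fixed line}\label{section: Hilbert}

The following lemma supplies condition $ii)$. For $N=\Gamma$ it is the usual way of realizing a finite subgroup of $\PGL_2(k)$ as a Galois group.

\begin{lemma}\label{lemma: Hilbert}
Let $\Gamma$ be a finite group acting on $\PP^1_k$ by $k$-automorphisms, let $N$ be a subgroup of index at most $2$ acting faithfully, and let $k'/k$ be an extension of degree $[\Gamma:N]$. If $N\neq\Gamma$, assume that some $\gamma\in\Gamma\setminus N$ fixes a point of $\PP^1(k(\sqrt a))$, where $a\in k^*$ is a norm from $k'$. Then there exist a continuous surjective homomorphism $\varrho\colon G_k\ra\Gamma$ with $\varrho^{-1}(N)=G_{k'}$ and a point $x\in\PP^1(\Qbar)$ such that $\varrho(\sigma)\sigma(x)=x$ for all $\sigma\in G_k$.
\end{lemma}

\begin{proof}
By L\"uroth's theorem, the quotient of $\PP^1$ by $N$ is given by a rational function $f\in k(z)$ of degree $|N|$. If $N=\Gamma$, put $h=f$. If $N\neq\Gamma$, let a bar denote the conjugation of $k'/k$, acting on coefficients. We claim that there is $h$ with
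\begin{equation}\label{eq: h}
k'(h)=k'(f)\qquad\text{and}\qquad\overline h=h\circ\gamma.
\end{equation}
We have $f\circ\gamma=w\circ f$ for some $w\in\PGL_2(k)$ with $w^2=1$. If $w=1$, take $h=f$. Otherwise, choose $f$ so that $w$ exchanges $0$ and $\infty$. Then $f\circ\gamma=b/f$ with $b\in k^*$. Evaluating at the given fixed point shows that $b$ is a square in $k(\sqrt a)$. Thus $b$ or $b/a$ is a square in $k$, and so $b=\beta\overline\beta$ for some $\beta\in k'$. If $\delta\in k'^*$ satisfies $\overline\delta=-\delta$, then $h=\delta(f-\beta)/(f+\beta)$ satisfies \eqref{eq: h}.

In either case the fibers of $h$ are the orbits of $N$. Write $h=P/Q$ in lowest terms. The polynomial $P(z)-TQ(z)$ is irreducible of degree $|N|$ over $k'(T)$. By Hilbert's irreducibility theorem, it remains irreducible of this degree over $k'$ for some $T=t\in\Q$ (every Hilbert subset of a number field contains infinitely many rational numbers \cite[Chs.~12, 13]{FJ08}). So $h^{-1}(t)$ is a free orbit of $N$ on which $G_{k'}$ acts transitively. Let $x$ be one of its points.

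For $\sigma\in G_{k'}$ we have $h(\sigma(x))=t$. For $\sigma\notin G_{k'}$ we have $h(\gamma\sigma(x))=\overline h(\sigma(x))=\sigma(h(x))=t$. Hence there is a unique $\varrho(\sigma)$, lying in $N$ in the first case and in $N\gamma$ in the second, with $\varrho(\sigma)\sigma(x)=x$. The map $\varrho$ is locally constant. Since the actions of $\Gamma$ and $G_k$ commute, uniqueness shows that it is a homomorphism. Transitivity gives $\varrho(G_{k'})=N$, so $\varrho$ is surjective.
\end{proof}

\section{Galois types of squares of elliptic curves}\label{section: squares}

Throughout this section, assume that:
\begin{enumerate}[(1)]
\item $k$ contains $\sqrt{-163}$;
\item for $\ell=2,3$, we have $\sqrt{-\ell}\notin k$, and $k$ has an $\ell$-admissible subfield $M_\ell$.
\end{enumerate}
Let $\Sigma\subset\Q^*$ be the group generated by $-1$, $2$, $3$, and the squares. For $a,b\in\Sigma$, the algebra $(a,b)_\Q$ is unramified outside $2$, $3$, and $\infty$. None of these places splits in $\Q(\sqrt{-163})$. Therefore
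\begin{equation}\label{eq: split}
\Q(\sqrt{-163}),\text{ and hence $k$, splits $(a,b)_\Q$ for all $a,b\in\Sigma$.}
\end{equation}

Table~\ref{table: groups} lists four finite subgroups $\cG\subset\cD^*/\Q^*$. In its first three rows, the first generator has order $4$ or $6$ modulo $\Q^*$, and its class is inverted by $\qj$. In the last row, the generators act on the pure quaternions as quarter turns about perpendicular axes, so they generate the rotation group of a cube. The norms of the generators show that every element of $\cG$ has a representative of norm $\pm1$ or $\pm1/\ell$.

\begin{table}[h]
\begin{center}
\begin{tabular}{cccccc}\hline
$\cD$ & $\cD\otimes\R$ & Generators & Norms & $\cG$ & $\ell$\\\hline
$(-1,1)_\Q$ & $\M_2(\R)$ & $1+\qi,\ \qj$ & $2,\ -1$ & $\dih4$ & $2$\\
$(-3,1)_\Q$ & $\M_2(\R)$ & $3+\qi,\ \qj$ & $12,\ -1$ & $\dih6$ & $3$\\
$(-3,-1)_\Q$ & $\HH$ & $3+\qi,\ \qj$ & $12,\ 1$ & $\dih6$ & $3$\\
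$(-1,-1)_\Q$ & $\HH$ & $1+\qi,\ 1+\qj$ & $2,\ 2$ & $\sym4$ & $2$\\\hline
\end{tabular}
\vspace{6pt}
\caption{Four groups of automorphisms of quaternion algebras.}\label{table: groups}
\end{center}
\end{table}

The first two algebras are isomorphic to $\M_2(\Q)$. The last two are definite, ramified exactly at $\ell$ and $\infty$, and isomorphic to $(-\ell,-1)_\Q$; for $\ell=2$, use the generators $\qi+\qj$ and $\qi\qj$. Let $\iota$ denote complex conjugation, acting on the second factor of $\cD\otimes\C$.

\begin{theorem}\label{theorem: squares}
Let $\cD$, $\cG$, $\ell$ be as in a row of Table~\ref{table: groups}. The following are Galois types of abelian surfaces over $k$:
\begin{enumerate}[i)]
\item $[\Gamma,\cD\otimes\R]$ for every subgroup $\Gamma\subseteq\cG$, if $\cD$ is split;
\item $[\Gamma,\cD\otimes\C]$ for every subgroup $\Gamma\subseteq\cG\times\langle\iota\rangle$, if $\cD$ is definite.
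\end{enumerate}
\end{theorem}

\begin{proof}
If $\Gamma\subseteq\cG$, let $N$ consist of the elements of $\Gamma$ with a representative of norm~$\pm1$. Otherwise let $N=\Gamma\cap\cG$. In both cases $[\Gamma:N]\leq2$. Put $k'=k$ if $N=\Gamma$, and $k'=k(\sqrt{-\ell})$ if not.

By \eqref{eq: split} we may fix $\cD\otimes k=\M_2(k)$. Then $\Gamma$ acts on $\PP^1_k$ through its projection to $\cG$, and $N$ acts faithfully. Let us check the remaining hypothesis of Lemma~\ref{lemma: Hilbert}. Suppose that $\gamma\in\Gamma\setminus N$ acts through $q\in\cD^*$. If $q$ is a scalar, take $a=1$. If not, the ratio of its eigenvalues is a root of unity $\zeta\neq1$, and $q$ has an eigenvector over $k(\sqrt a)$, where
$$
a=\tr(q)^2-4\nr(q)=(\zeta+\zeta^{-1}-2)\nr(q).
$$
The factor $\zeta+\zeta^{-1}-2$ is rational, so it is $-1$, $-2$, $-3$, or $-4$. Thus $a\in\Sigma$, and $k$ splits $(a,-\ell)_\Q$ by \eqref{eq: split}. This means that $a$ is a norm from $k'$.

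Let $\varrho\colon G_k\ra\Gamma$ be given by Lemma~\ref{lemma: Hilbert}, and let $q_\sigma\in\cD^*$, of norm $\pm1$ or $\pm1/\ell$, represent the projection of $\varrho(\sigma)$ to $\cG$. Condition $ii)$ of Proposition~\ref{proposition: descent} holds by construction. We now choose $E$ so that condition $i)$ holds.

Suppose first that $\Gamma\subseteq\cG$. If $\cD$ is split, put $M=\Q$. If $\cD$ is definite, put $M=\Q(\sqrt{-163})$ when $N=\Gamma$, and $M=M_\ell$ when $N\neq\Gamma$. The field $M$ is contained in $k$, and it splits $\cD$ (for $M_\ell$, because $\ell$ ramifies in it). If $N=\Gamma$, take a curve $E$ defined over $\Q$ with geometric endomorphism algebra $M$, with the trivial system. If $N\neq\Gamma$, take the curve and the system of Lemma~\ref{lemma: curves}. Since $\varrho^{-1}(N)=G_{k'}$, we have $\nr(q_\sigma)\deg\mu_\sigma=\pm1$, and $i)$ holds with $g_\sigma=q_\sigma$.

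Suppose now that $\Gamma\not\subseteq\cG$. Take a curve $E$ defined over $\Q$ with CM by $M=\Q(\sqrt{-\ell})$, with the trivial system. Identify $\cD\simeq(-\ell,-1)_\Q$ with
$$
\left\{\begin{pmatrix}y&z\\-\overline z&\overline y\end{pmatrix}: y,z\in M\right\}\subset\M_2(M),\qquad\text{and put}\quad u=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
The map $\alpha\mapsto u\overline\alpha u^{-1}$ fixes $\cD$ and conjugates $M$. So $\theta_\sigma(\alpha)=g_\sigma\sigma(\alpha)g_\sigma^{-1}$, where $g_\sigma=q_\sigma$ for $\sigma\in G_{k'}$ and $g_\sigma=q_\sigma u$ otherwise. The determinant of $g_\sigma$ is $\pm1$ or $\pm1/\ell$. In the latter case we multiply $g_\sigma$ by the scalar $\sqrt{-\ell}$, and then $i)$ holds.

In every case $\sigma$ is nontrivial on $M$ exactly when $\varrho(\sigma)\notin\cG$, so $\theta_\sigma$ is the action of $\varrho(\sigma)$ on $\cD\otimes M$. As $\varrho$ is surjective and $\Gamma$ acts faithfully, the surface given by Proposition~\ref{proposition: descent} has Galois type $[\Gamma,\cD\otimes M\otimes\R]$.
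\end{proof}

\begin{remark}
The Sato--Tate group $O$, to which \cite[\S3.4]{FG18} is devoted, is the case $\Gamma=\cG=\sym4$ and $N=\alt4$.
\end{remark}

\section{Application to Sato--Tate groups}\label{section: ST}

In this section we prove Theorem~\ref{theorem: main}. The only fact about Sato--Tate groups that we use is their classification, on which Question~\ref{question: Serre} itself rests.

\begin{theorem}[{\cite[Thms.~1.4 and~1.5]{FKRS12}}]\label{theorem: FKRS}
For abelian surfaces over number fields, the Galois type and the conjugacy class of the Sato--Tate group in $\USp(4)$ determine each other. There are exactly $52$ Galois types.
\end{theorem}

Let $k$ be $k_0$ or $k_1$. It suffices to exhibit $52$ distinct Galois types over $k$.

\textbf{The base field.} By Kummer theory, a squarefree integer prime to $17\cdot43\cdot67\cdot163$ is a square in $k_0$ if and only if it is $1$, $-10$, $-57$, or $570$. It is a square in $k_1$ if and only if it is $\pm1$ or $\pm6$. In particular,
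\begin{equation}\label{eq: nonsquares}
\text{none of } -2,\ -3,\ 5,\ -7,\ -19,\ 21\text{ is a square in }k.
\end{equation}
The quadratic fields of discriminants $-40=-8\cdot5$, $-51=-3\cdot17$, and $-24=-3\cdot8$ have class number $2$, and contain no integer of norm $2$ or $3$. By genus theory, their Hilbert class fields are obtained by adjoining $\sqrt{-2}$, $\sqrt{-3}$, and $\sqrt{-3}$, respectively. For $k_0$ we can therefore take $M_2=\Q(\sqrt{-40})$ and $M_3=\Q(\sqrt{-51})$. For $k_1$ we can take $M_2=M_3=\Q(\sqrt{-24})$, since $k_1(\sqrt{-2})=k_1(\sqrt{-3})$. Thus $k$ satisfies the assumptions of \S\ref{section: squares}.

\textbf{Squares without CM: $10$ types.} The first two groups of Table~\ref{table: groups} contain, between them, the eight pairwise non-isomorphic groups
$$
\cyc1,\ \cyc3,\ \cyc4,\ \cyc6,\ \dih2,\ \dih3,\ \dih4,\ \dih6.
$$
The first one also contains the groups $\langle\qi\rangle$ and $\langle\qj\rangle$ of order $2$, with fixed algebras $\C$ and $\R\times\R$. Theorem~\ref{theorem: squares} thus gives $10$ distinct types with algebra $\M_2(\R)$.

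\textbf{Squares with CM: $32$ types.} The last two groups of Table~\ref{table: groups} contain, between them, the eleven pairwise non-isomorphic groups
$$
S=\cyc1,\ \cyc2,\ \cyc3,\ \cyc4,\ \cyc6,\ \dih2,\ \dih3,\ \dih4,\ \dih6,\ \alt4,\ \sym4.
$$
We apply Theorem~\ref{theorem: squares} to the eleven groups $\Gamma=S$, to the eleven groups $\Gamma=S\times\langle\iota\rangle$, and to the ten groups $\Gamma=S_0\cup(S\setminus S_0)\iota\simeq S$, where $(S,S_0)$ is one of the following pairs of index $2$:
$$
(\cyc{2n},\cyc n)_{n=1,2,3},\qquad(\dih n,\cyc n)_{n=2,3,4,6},\qquad(\dih{2n},\dih n)_{n=2,3},\qquad(\sym4,\alt4).
$$
The resulting types have algebra $\HH\otimes_\R\C\simeq\M_2(\C)$. To see that they are distinct, it is enough to show that the type determines the isomorphism classes of $\Gamma$ and $\Gamma\cap\cG$, and whether $\iota\in\Gamma$. The subgroup $\Gamma\cap\cG$ is the kernel of the action on the center. Among the involutions outside $\cG$, only $\iota$ has a division algebra as its fixed algebra. Indeed, any other one is the product of $\iota$ and a half turn. The half turn negates some $y\in\HH$ with $y^2=-1$, and then $y\otimes\sqrt{-1}$ is a fixed square root of $1$ different from $\pm1$.

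\textbf{Product constructions: $7$ types.} Let $E_d/\Q$ be an elliptic curve with CM by the field of discriminant $d$, when this field has class number $1$. Let $X$ and $Y$ be elliptic curves over $\Q$ with invariants $1/2$ and $1/3$. They have no CM. They are not $\Qbar$-isogenous, because isogenies preserve potentially good reduction. Put
$$
(d_1,d_2,d_3)=\begin{cases}(-67,-19,-43)&\text{if }k=k_0,\\(-4,-8,-3)&\text{if }k=k_1.\end{cases}
$$
Then $d_1$ and $d_2d_3$ are squares in $k$, and $d_2$ is not. The group $G_k$ acts on the endomorphisms of $E_d$ as it does on $\Q(\sqrt d)$. Together with \eqref{eq: nonsquares}, this gives the first seven rows of Table~\ref{table: ten}.

\begin{table}[h]
\begin{center}
\begin{tabular}{llll}\hline
$A$ & $\End(A_\Qbar)\otimes\R$ & $\Gamma$ & Fixed algebra\\\hline
$E_{-163}\times E_{d_1}$ & $\C\times\C$ & $\cyc1$ & $\C\times\C$\\
$E_{-163}\times E_{-3}$ & $\C\times\C$ & $\cyc2$ & $\C\times\R$\\
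$E_{d_2}\times E_{d_3}$ & $\C\times\C$ & $\cyc2$ & $\R\times\R$\\
$E_{-3}\times E_{-7}$ & $\C\times\C$ & $\dih2$ & $\R\times\R$\\
$X\times E_{-163}$ & $\R\times\C$ & $\cyc1$ & $\R\times\C$\\
$X\times E_{-3}$ & $\R\times\C$ & $\cyc2$ & $\R\times\R$\\
$X\times Y$ & $\R\times\R$ & $\cyc1$ & $\R\times\R$\\
$\Res_{k(\sqrt{-3})/k}Z$ & $\R\times\R$ & $\cyc2$ & $\R$\\
Jacobian of $y^2=x^5+1$ & $\C\times\C$ & $\cyc4$ & $\R$\\
Jacobian of $y^2=x^5-x+1$ & $\R$ & $\cyc1$ & $\R$\\\hline
\end{tabular}
\vspace{6pt}
\caption{The ten Galois types with commutative algebra, over $k$.}\label{table: ten}
\end{center}
\end{table}

\textbf{Three further examples.} Let $Z/k(\sqrt{-3})$ be an elliptic curve with invariant $1/\pi$, where $\pi=4+\sqrt{-3}$. At a prime above $\pi$, this invariant is not integral, whereas its conjugate is. Hence $Z$ has no CM and is not $\Qbar$-isogenous to its conjugate. Its restriction of scalars therefore has geometric endomorphism algebra $\Q\times\Q$, and $G_k$ exchanges the two factors.

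The Jacobian of $y^2=x^5+1$ has CM by $\Q(\zeta_5)$, induced by $(x,y)\mapsto(\zeta_5x,y)$. This is its whole geometric endomorphism algebra, since every CM type of a cyclic quartic field is primitive \cite[\S8.4]{Shi98}. As $\sqrt5\notin k$, the group $G_k$ acts on it with image $\cyc4$.

Finally, Zarhin \cite{Zar00} proved that the Jacobian of $y^2=f(x)$ has geometric endomorphism ring $\Z$ whenever $f\in\Q[x]$ has degree $n\geq5$ and Galois group $\sym n$. This applies to $x^5-x+1$, which is irreducible modulo $5$ and has irreducible factors of degrees $2$ and $3$ modulo $2$.

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
The ten types of Table~\ref{table: ten} are distinguished by its last three columns. Their algebras are commutative, so they differ from the $10$ types with algebra $\M_2(\R)$ and the $32$ types with algebra $\M_2(\C)$. We have found $52$ distinct Galois types over $k$, and Theorem~\ref{theorem: FKRS} gives $N_{\mathrm{ST},2}(k)=52$.
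\end{proof}

\end{document}
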